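\documentclass{amsart}

\title{On the Deligne--Simpson problem for overconvergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{thm}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\an{\mathrm{an}}
\def\End{\mathrm{End}}
\def\ad{\mathrm{ad}}
\def\MC{\mathrm{MC}}
\def\rL{\widetilde{L}}

\begin{document}

\begin{abstract}
The Deligne--Simpson problem asks which local monodromies occur for irreducible local systems on a punctured sphere. We solve the corresponding problem for overconvergent isocrystals with regular singularities on the projective line. If the exponents are $p$-adic integers with non-Liouville differences, an irreducible isocrystal with given local monodromies exists over some extension of the coefficient field if and only if a complex local system exists. It is unique over every extension if and only if the index of rigidity is $2$. We also prove that solvable equations are Zariski dense in Dwork's space of accessory parameters.
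\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $K$ be a complete algebraically closed non-Archimedean field of characteristic $0$, with residue field $k$ of characteristic $p>0$. Let $S\subseteq\PP^1(K)$ be a set of $N$ points with distinct reductions, and let $U_k\subseteq\PP^1_k$ be the complement of these reductions.

Given conjugacy classes in $\mathrm{GL}_r(\C)$ indexed by $S$, the Deligne--Simpson problem asks whether they are the local monodromies of an irreducible local system. A numerical criterion was proven by Crawley-Boevey and Hubery \cite{CBH} and by Shu \cite{Shu}. Katz showed in \cite{Kat} that a solution is unique exactly when its index of rigidity is $2$.

Much less is known for overconvergent isocrystals on $U_k$. Crew proved in \cite{Cre} that an irreducible isocrystal with index of rigidity $2$ is determined by its local monodromies. Agrawal studied infinitesimal deformations with fixed local monodromies in \cite{Agr}. These do not by themselves give new isocrystals, because overconvergence is not an open condition. Over a finite field, isocrystals with Frobenius structure can be compared with $\ell$-adic sheaves by \cite{Abe}, and Abe and Yu \cite{AY} count the tame ones by a fixed point formula. However, an isocrystal with an irrational exponent has no Frobenius structure.

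The same difficulty appears in the accessory parameter problem of Dwork \cite{Dw1}. The Fuchsian operators with given singular points and given exponents form an affine space. The problem is to describe the set $\Sigma$ of solvable operators, that is, those whose generic radius of convergence is $1$. Dwork studied its analogue modulo $p$ in \cite{Dw2}, and Beukers \cite{Beu} studied a family of order two with four singular points.

In this paper, we prove the following results for every $p$. Prescribe regular local monodromies whose exponents lie in $\Z_p$ and have non-Liouville differences. They are realized by an irreducible overconvergent isocrystal over some extension of $K$ if and only if the complex problem has a solution. If moreover the index of rigidity is not $2$, there are infinitely many such isocrystals, so the converse of Crew's theorem holds for them (Theorem \ref{main}). For Dwork's problem, we prove that $\Sigma$ is Zariski dense whenever the exponents lie in $\Z_p$, and that the radius of convergence is given by the Green function of $\Sigma$ (Theorem \ref{dwork}). We do not treat irregular local monodromies, and we do not control the extension of $K$. (See Remark \ref{limits}.)

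The proof rests on a study of the connections which are \emph{not} solvable. To such a connection we attach a spectral polynomial over the residue field, which is a higher $p$-curvature closely related to the refined radii of Xiao \cite{Xia}. If the moduli space has dimension $2d$, this polynomial is detected by $d$ of its values. So the radius of convergence is governed by only $d$ functions. On a suitable $d$-dimensional family this gives a three circles theorem, which forces the radius to reach $1$.

The paper is organized as follows.
Section 1 collects known results, on radii of convergence in \S 1.1 and on Fuchsian connections in \S 1.2.

Section 2 concerns non-solvable modules. We construct spectral polynomials in \S 2.1, study them in families in \S 2.2 and bound their poles in \S 2.3. The three circles theorem is proven in \S 2.4.

Section 3 contains the applications. We treat Dwork's problem in \S 3.1 and middle convolution in \S 3.2. Solvable connections are constructed in \S 3.3, and the main theorem is deduced in \S 3.4.

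\subsection{Conventions}
\begin{enumerate}
\item We enlarge $K$ so that $|K^\times|=\mathbb{R}_{>0}$. An \textit{extension} $L$ of $K$ is a complete algebraically closed valued extension. Its valuation ring is $L^\circ$ and its residue field is $\rL$. The \textit{reduction} of a normed module is the quotient of $\{|v|\le1\}$ by $\{|v|<1\}$.
\item We put $\omega=|p|^{1/(p-1)}$. The letter $q$ denotes a power of $p$, so that $|q!|=\omega^{q-1}$.
\item We choose the coordinate $x$ so that $\infty\in S$, and put $\partial=d/dx$, $\theta=x\partial$. For $\xi\in L^\circ$ we put $t_\xi=x-\xi$, and $t_\infty=1/x$.
\item Points of analytic spaces are Berkovich points. For a compact set $Z$, $|f|_Z$ is the maximum of $|f|$ on $Z$.
\item For an $r\times r$ matrix $G$, $|G|$ is the largest norm of an entry, $c_i(G)$ is the coefficient of $T^{r-i}$ in $\det(T-G)$, and $\sigma(G)=\max_i|c_i(G)|^{1/i}$.
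\end{enumerate}

\section{Preliminaries}
\subsection{Radii of convergence}

Let $F$ be the completion of $L(x)$ for the Gauss norm, and let $M$ be a differential module of rank $r$ over $F$. Given a basis, let $G_s$ be the matrix whose columns are the images of the basis vectors under $\partial^s/s!$. Put
\[\gamma_s=\max_{0\le n\le s}|G_n|,\qquad g(M)=\limsup_{s\to\infty}\frac{\log\gamma_s}{s},\qquad R(M)=e^{-g(M)}.\]
Then $R(M)\le1$ is the generic radius of convergence, and the spectral radius of $\partial$ on $M$ is $\omega/R(M)$. In a short exact sequence, $g$ of the middle term is the maximum of $g$ of the other two. $M$ is \textit{solvable} if $g(M)=0$. We use the same notation for modules over $L(x)$. An operator $\cL$ stands for the module $L(x)[\partial]/L(x)[\partial]\cL$.

We need Theorems 6.5.3, 10.4.2 and 10.6.2 of \cite{Ked}. The first two go back to Christol and Dwork.

\begin{thm}\label{CD}
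\begin{enumerate}
\item[]
\item For $\cL=\partial^r+\sum_i f_i\partial^{r-i}$ with $f_i\in F$, we have $\max\{1,\omega/R(\cL)\}=\max\{1,\max_i|f_i|^{1/i}\}$.
\item For $j\ge1$, let $F_j\subseteq F$ be the completion of $L(z)$, $z=x^{p^j}$, with the derivation $d/dz$. The functor $M_j\mapsto M=M_j\otimes F$ is an equivalence between modules with $R(M_j)>\omega^p$ and modules with $R(M)>\omega^{1/p^{j-1}}$. We have $R(M_j)=R(M)^{p^j}$.
\item There is a unique decomposition $M=\bigoplus_\rho M_\rho$ such that every non-zero subquotient of $M_\rho$ has radius $\rho$.
\end{enumerate}
\end{thm}

Let $\cO\subseteq F$ be the closure of the rational functions without poles in $|x|<1$, and define $\cO_j\subseteq F_j$ in the same way. The ring $\cO$ is a principal ideal domain with reduction $\rL[x]_{(x)}$ (\S 8.5 of \cite{Ked}). There is such a ring for every residue disc of $\PP^1$. By the Mittag-Leffler decomposition, an element of $F$ is a rational function if it lies in the fraction field of each of these rings, and in all but finitely many of the rings themselves.

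\subsection{Fuchsian connections}

A \textit{Fuchsian connection} over $L$ means an algebraic connection $M$ on $\PP^1_L\setminus S$ with regular singularities and with exponents in $\Z_p$. At $\xi\in S$ it is formally isomorphic to $t_\xi\,d/dt_\xi+C_\xi$, where $C_\xi$ is a Jordan matrix over $\Z_p$ no two of whose eigenvalues differ by a non-zero integer. We call $(C_\xi)$ the \textit{formal type} of $M$.

\begin{defn}
Let $m=(m_1\ge\cdots\ge m_w)$ be a partition of $r$. We say that $M$ has a \textit{flag of type $m$} at $\xi$ if the fiber at $\xi$ of some logarithmic extension has a filtration as follows: it is stable under the residue, the graded pieces have dimensions $m_1,\ldots,m_w$ in some order, and the residue acts on each of them by a scalar.
\end{defn}

There is always a flag of type $(1,\ldots,1)$, and at a point outside $S$ there is one of type $(r)$. At $\xi\in S$ there is a flag whose type $m_\xi$ consists of the non-zero numbers $\dim\ker(C_\xi-\alpha)^n-\dim\ker(C_\xi-\alpha)^{n-1}$. We call these $m_\xi$ \textit{the partitions of $M$}. The centralizer of $C_\xi$ has dimension $\sum_l m_{\xi,l}^2$.

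For any collection $(m_\xi)_{\xi\in S}$ of partitions of $r$ and $1\le i\le r$, put
\begin{gather*}
2d=2+(N-2)r^2-\sum_{\xi,l}m_{\xi,l}^2,\\
\nu_i(m)=\min\Bigl\{\nu\ \Big|\ \sum_l\min(m_l,\nu)\ge i\Bigr\},\qquad D_i=(N-2)i-\sum_\xi\nu_i(m_\xi).
\end{gather*}
For the partitions of $M$, the number $2-2d$ is the index of rigidity. The collection is \textit{reduced} if $\sum_\xi m_{\xi,1}\le(N-2)r$. It is \textit{balanced} if equality holds and each $m_\xi$ consists of $w_\xi$ equal parts for some $w_\xi$. In that case, $\ell$ denotes the least common multiple of the $w_\xi$.

\begin{lem}\label{count}(cf. Chapter 6 of \cite{Osh})
\begin{enumerate}
\item $D_1=-2$ and $\sum_{i=2}^r(D_i+1)=d$.
\item In the balanced case, $d=1$ and $D_i\le0$, with equality exactly when $\ell\mid i$.
\item If the collection is reduced and not balanced, then $D_i\ge-1$ for $i\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
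Part (1) follows from $\nu_1=1$ and $\sum_i\nu_i(m)=\sum_lm_l(m_l+1)/2$. In the balanced case $\sum_\xi 1/w_\xi=N-2$ and $D_i=\sum_\xi(i/w_\xi-\lceil i/w_\xi\rceil)$, which gives (2).

For (3), suppose that $i\ge2$ and $D_i\le-2$. Put $n_\xi=\nu_i(m_\xi)-1<m_{\xi,1}$, so that $\sum_\xi n_\xi\ge(N-2)(i-1)$. We also have
\[i-1\ge\sum_l\min(m_{\xi,l},n_\xi)\ge n_\xi r/m_{\xi,1}.\]
Hence $\sum_\xi n_\xi\le(i-1)\sum_\xi m_{\xi,1}/r\le(N-2)(i-1)$, and all these inequalities are equalities. In particular $n_\xi>0$ and $\min(m_{\xi,l},n_\xi)=m_{\xi,l}n_\xi/m_{\xi,1}$ for all $l$. This forces $m_{\xi,l}=m_{\xi,1}$, so the collection is balanced.
\end{proof}

\begin{prop}\label{moduli}(cf. Section 4 of \cite{BE})
Suppose that there is an irreducible Fuchsian connection over $K$ of formal type $(C_\xi)$. Then there is a family $(V_\beta,\nabla_\beta)$ of irreducible logarithmic connections on $\PP^1$ with residues conjugate to the $C_\xi$, parametrized by a smooth irreducible variety of dimension $2d$, in which each isomorphism class over any extension occurs finitely often.
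\end{prop}
\begin{proof}
Logarithmic connections with these residues form an algebraic stack locally of finite type. The degree of a subconnection is minus a sum of exponents, so it takes finitely many values. By the properness of Quot schemes, irreducibility is therefore an open condition.

Deformations are governed by the complex $\End V\to(\End V)'\otimes\Omega^1(\log S)$, where $(\End V)'$ consists of the sections whose value at each $\xi$ lies in the image of $\ad\,C_\xi$. This complex is quasi-isomorphic to its Serre dual, and its Euler characteristic is $2-2d$. So at an irreducible point $\dim H^1=2d$, and $H^2$ is a line detected by the trace. The trace of an obstruction is zero, since the determinant is constant in any deformation. Thus the irreducible locus is a $\mathbb{G}_m$-gerbe over a smooth algebraic space of dimension $2d$. Take a connected affine \'etale chart over which the gerbe splits.
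\end{proof}

Finally we recall middle convolution. Let $\mathcal{D}=L[x,\partial]$, and let $\tau_\mu$ be the automorphism of $\mathcal{D}[\partial^{-1}]$ which fixes $\partial$ and sends $\theta$ to $\theta+\mu$. Let $\mathcal{T}$ be the class of irreducible Fuchsian connections with non-trivial monodromy at two or more finite points. For $M\in\mathcal{T}$, let $\mathcal{M}$ be the simple $\mathcal{D}$-module extending $M$. For $\mu\in\Z_p\setminus\Z$, the connection $\MC_\mu(M)$ is the restriction of the unique simple $\mathcal{D}$-submodule of the twist of $\mathcal{M}[\partial^{-1}]$ by $\tau_\mu$. The next theorem is proven in Chapters 2--6 of \cite{Kat}. See \cite{Ari} for the version with $\mathcal{D}$-modules.

\begin{thm}\label{katz}
$\MC_\mu$ preserves $\mathcal{T}$ and the number $d$, and $\MC_{-\mu}$ is its inverse. The formal type of $\MC_\mu(M)$ depends only on $\mu$ and the formal type of $M$. If $M$ is irreducible of rank $r\ge2$ and its partitions are not reduced, there are a Fuchsian connection $\chi$ of rank one and $\mu\in\Z_p\setminus\Z$ such that $\MC_\mu(M\otimes\chi)$ has rank $(N-1)r-\sum_\xi m_{\xi,1}<r$.
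\end{thm}

\section{Non-solvable differential modules}
\subsection{Spectral polynomials}

\begin{prop}\label{spectral}
Let $M$ be a differential module of rank $r$ over $F$ with $g=g(M)>0$. There are $a_1,\ldots,a_r\in\rL(x)$, not all zero, such that the following hold for every basis of $M$ and all sufficiently large $q$.
\begin{enumerate}
\item $|G_q|\le Ce^{qg}$ and $\gamma_{q-1}\le C|q|e^{qg}$, with $C$ independent of $q$.
\item For some $u\in L$ with $|u|=\omega e^{qg}$, each $c_i(G_q/u)$ has norm at most $1$ and reduces to $a_i^q$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j\ge0$ be the least integer with $R(M)^{p^j}\le\omega$. Write $M=M_j\otimes F$ as in Theorem \ref{CD}, with $M_0=M$. Put $z=x^{p^j}$, $\vartheta=z\,d/dz$ and $\lambda=\omega/R(M)^{p^j}\ge1$. If $j>0$, then $\lambda<|p|^{-1}$. Take $c\in L$ with $|c|=\lambda$, and $c=1$ if $\lambda=1$.

Take a cyclic vector $v$ of $M_j$, and give $M_j$ the norm for which the vectors $(c^{-1}d/dz)^nv$, $0\le n<r$, are orthonormal. By Theorem \ref{CD}(1), $c^{-1}d/dz$ has norm at most $1$. Let $\nabla$ be the reduction of $\vartheta/c$, and put
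\[(\psi,y)=(\nabla,z)\quad\text{if }\lambda>1,\qquad(\psi,y)=(\nabla^p-\nabla,z^p)\quad\text{if }\lambda=1.\]
Write $y=x^h$. The operator $\psi$ is $\rL(z)$-linear. It is not nilpotent, since otherwise a power of the differential operator $c^{-1}d/dz$ would have norm less than $1$, while its spectral radius is $1$. If $\lambda=1$, then $\psi$ is horizontal for $\nabla$. So in both cases $c_i(\psi)\in\rL(y)=\rL(x)^h$, and we can define $a_i$ by
\begin{equation}\label{psi}
c_i(\psi)=(x^ia_i)^h.
\end{equation}

We have $M=\bigoplus_{0\le i<p^j}x^iM_j$. The operator $x^s\partial^s/s!=\binom{\theta}{s}$ acts on the $i$-th summand as $f_{i,s}(\vartheta)$, where $f_{i,s}(Z)=\binom{i+p^jZ}{s}$. For the Gauss norm $|\cdot|_\lambda$ of radius $\lambda$, the factor $i-n+p^jZ$ has norm $|p^j|\lambda$ if $n\equiv i\pmod{p^j}$, and $|i-n|$ otherwise. At least $\lfloor s/p^l\rfloor$ of the integers $0\le n<s$ are congruent to $i$ modulo $p^l$. Hence
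\begin{equation}\label{binomial}
|f_{i,s}|_\lambda\le\lambda^{\lceil s/p^j\rceil}\big/\bigl|\lfloor s/p^j\rfloor!\bigr|\le\lambda R(M)^{-s}.
\end{equation}
For $q=p^jQ$ with $Q\ge p$, we have more precisely
\[f_{0,q}(Z)=u_0\prod_{0\le l<Q}(Z-l)\prod_{0<n<q,\ p^j\nmid n}\Bigl(1-\frac{p^jZ}{n}\Bigr),\qquad|u_0|=|Q!|^{-1},\]
and $|p^jZ/n|_\lambda<1$ in the last product. Put $u=u_0c^Q$, so that $|u|=\omega e^{qg}$. In the basis chosen above, $x^qG_q/u$ is integral and reduces to $\psi^{q/h}$. Also $\gamma_{q-1}\le|Q||u|$ by (\ref{binomial}). This proves the proposition for this basis.

A change of basis $A$ replaces $G_s$ by $A^{-1}\sum_nG_{s-n}\,\partial^n(A)/n!$. So (1) is preserved. The new matrix $G_q$ is conjugate to the old one plus a term of norm $O(|q||u|)$, so (2) is preserved for large $q$.
\end{proof}

We call $T^r+\sum_ia_iT^{r-i}$ the \textit{spectral polynomial} of $M$. It is determined up to replacing $a_i$ by $\epsilon^ia_i$ with $\epsilon\in\rL^\times$.

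\begin{rem}\label{coordinate}
The differentials $a_i(dx)^i$ do not change if $x$ is replaced by $t_\xi$. This is clear for a translation. For $1/x$, note that $\binom{-\theta}{q}-(-1)^q\binom{\theta}{q}$ is an integral combination of the $\binom{\theta}{s}$ with $s<q$, and use (1).
\end{rem}

\subsection{Variation in families}

Let $B$ be an affine variety over $K$, let $0\ne P\in K[x]$, and let $G_1$ be an $r\times r$ matrix over $\cO(B)[x,1/P]$. Each $b\in B^{\an}$ gives a differential module $M_b$ with a basis, over any extension $L$ containing the residue field of $b$. Put $g(b)=g(M_b)$. The continuity of $g$ is a known type of result (see \S 6.1 of \cite{AY}), but we also need the uniformity in (2) below.

\begin{prop}\label{family}
Let $Z\subseteq B^{\an}$ be compact.
\begin{enumerate}
\item If $g<t$ on $Z$, there is $C$ such that $\gamma_s(b)\le Ce^{ts}$ for all $b\in Z$ and all $s$.
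\item If $g>0$ on $Z$, there is $q_0$ such that Proposition \ref{spectral}(2) holds for all $b\in Z$ and all $q\ge q_0$.
\item The function $g$ is continuous.
\end{enumerate}
\end{prop}
\begin{proof}
The functions $|G_s|$, $\gamma_s$ and $\sigma(G_s)$ are continuous on $B^{\an}$. It is enough to work near a point $b_0$.

For (1), choose $n$ with $|n!|\gamma_n(b_0)<(\omega e^t)^n$. This inequality persists near $b_0$, and its left side bounds the operator norm of $\partial^n$. So $|\partial^s|\le C(\omega e^t)^s$ near $b_0$ for all $s$. Since $|s!|\ge\omega^s$, we get (1).

For (2), write $G=G_q$, $\gamma=\gamma_{q-1}$, $\sigma=\sigma(G)$ and $\kappa=|G|/\sigma\ge1$. By Proposition \ref{spectral}, we can fix $q$ such that
\begin{equation}\label{open}
\kappa^{r^2}\gamma<\sigma
\end{equation}
at $b_0$, hence on a neighborhood. Let $b$ be a point of it. Define a second norm on $M_b$ by $\|v\|=\max_{0\le n<r}|G^nv|/\sigma^n$. Then $|v|\le\|v\|\le\kappa^{r-1}|v|$, and $\|G\|\le\sigma$ by the Cayley--Hamilton theorem. By the Leibniz rule, $\partial^q/q!=G+E$ with $|E|\le\gamma$, so $\|E\|\le\kappa^{r-1}\gamma<\sigma$.

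Let $n$ be a power of $p$, and put $\Gamma=\frac{(qn)!}{(q!)^n}G_{qn}$. Applying $(G+E)^n$ to the basis, we find
\[|G^n|\le\kappa^{r-1}\sigma^n,\qquad|\Gamma-G^n|\le\kappa^{2r-2}\gamma\sigma^{n-1}.\]
By (\ref{open}), it follows that $|c_i(\Gamma)-c_i(G^n)|<\sigma^{in}$. Therefore $\sigma(G_{qn})=\omega(\sigma/\omega)^n$, and the reductions of the normalized $c_i(G_{qn})$ are the $n$-th powers of those of the normalized $c_i(G)$. As $\sigma>1$, we have $g(b)>0$. Proposition \ref{spectral}(2) holds at $b$ for $qn$ with $n$ large, hence it holds for $qn$ with any $n$. This proves (2).

We have also shown that $\omega e^{qg}=\sigma(G_q)$ near $b_0$. So $g$ is continuous where it is positive. It is continuous at its zeros by (1).
\end{proof}

\subsection{Poles of spectral polynomials}

The orders in the next proposition are those of the parabolic Hitchin base (cf. \cite{BK}). The assumption that the exponents lie in $\Z_p$ is used here.

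\begin{prop}\label{poles}
Let $M$ be a non-solvable Fuchsian connection over $L$. Let $\xi$ be a point of $S$, or a point whose residue disc does not meet $S$. If $M$ has a flag of type $m$ at $\xi$, then $a_i(dx)^i$ has a pole of order at most $i-\nu_i(m)$ at the reduction of $\xi$.
\end{prop}
\begin{proof}
By Remark \ref{coordinate}, we may assume that $\xi=0$. We keep the notation of the proof of Proposition \ref{spectral}. Let $w$ be the number of parts of $m$. The logarithmic extension and its flag give $\theta$-stable free $\cO$-submodules $\cV_0\supseteq\cV_1\supseteq\cdots$ of $M\otimes F$ with $\cV_{n+w}=x\cV_n$. On $\cV_n/\cV_{n+1}$ the operator $\theta$ is a scalar $\alpha_n\in\Z_p$, and $\alpha_{n+w}=\alpha_n+1$.

First, we descend the flag to $M_j$. If $\zeta^{p^j}=1$, then $|\zeta-1|<R(M)$ by the minimality of $j$. So $\sum_s(\zeta-1)^sf_{i,s}(Z)$ converges for $|\cdot|_\lambda$ by (\ref{binomial}). Its value at every non-negative integer is $\zeta^i$, so it is constant. Hence
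\[\Pi=p^{-j}\sum_{\zeta^{p^j}=1}\ \sum_{s\ge0}(\zeta-1)^s\binom{\theta}{s}\]
is the projection of $\bigoplus_ix^iM_j$ onto $M_j$. It preserves each $\cV_n$. On $\cV_n/\cV_{n+1}$ it acts by $1$ if $\alpha_n\in p^j\Z_p$, and by $0$ otherwise. Among the $n$ with $0\le n<wp^j$, the first case occurs exactly once in each class modulo $w$. Thus $\cW=\Pi\cV_0$ is a free $\cO_j$-module with $\cW\otimes F_j=M_j$, and $\cW/z\cW$ has a flag of type $m$ on whose graded pieces $\vartheta$ acts by elements of $\Z_p$.

Next, we show that $\cW$ has a basis which is orthonormal for the norm of $M_j$. Express an orthonormal basis of $M_j$ in a basis of $\cW$ by a matrix $A$. By approximating and then multiplying by a polynomial of norm $1$, we may assume that $A$ has entries in $L[z]$. Suppose that $\det A(z_0)=0$ with $|z_0|<1$. After a change of the orthonormal basis by $\mathrm{GL}_r(L^\circ)$, the first column vanishes at $z_0$. We divide it by $z-z_0$, which has norm $1$. After finitely many steps, $A\in\mathrm{GL}_r(\cO_j)$. A last change by $\mathrm{GL}_r(L^\circ)$ makes the basis adapted to the flag.

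Let $W$ be the $z$-adic completion of the reduction of $\cW$. The flag gives a $\nabla$-stable chain of lattices in $W[1/z]$, in which multiplication by $z$ moves $w$ steps. If $\lambda>1$, put $\Lambda=\{0\}$ and $W^0=W$. If $\lambda=1$, put $\Lambda=\mathbb{F}_p$. In this case $\nabla$ is $\rL[[y]]$-linear and acts on the graded pieces of the chain by elements of $\mathbb{F}_p$. So $W=\bigoplus_{\eta\in\Lambda}W^\eta$, where $\nabla-\eta$ is topologically nilpotent on $W^\eta$ and $zW^\eta\subseteq W^{\eta+1}$.

Consider the induced chain on $W^\eta[1/y]$, with repetitions removed. Counting as above, we see in both cases that multiplication by $y$ moves it $w$ steps and that it gives a flag of type $m$ in $W^\eta/yW^\eta$. Moreover, $\psi$ moves it at least one step. In particular $W^0$ has rank $r$ over $\rL[[y]]$, and a basis of $W^0$ is a basis of $W[1/z]$.

Write $\psi$ in a basis of $W^0$ adapted to the flag. It is strictly block triangular modulo $y$. A term of a principal minor of size $i$ is a product of entries along disjoint cycles. Suppose that $\nu$ of these entries lie outside the strictly triangular part. Removing them cuts the cycles into $\nu$ paths, each of which meets a block at most once. Hence $i\le\sum_l\min(m_l,\nu)$. So $y^{\nu_i(m)}$ divides $c_i(\psi)$, and we conclude by (\ref{psi}).
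\end{proof}

Thus, if $M$ has flags of types $(m_\xi)$, then $a_i$ is a section of a line bundle of degree $D_i$ on $\PP^1_{\rL}$. In the balanced case this leaves $r/\ell$ parameters, while $d=1$. So we have to use irreducibility.

\begin{prop}\label{balanced}
Let $M$ be an irreducible non-solvable Fuchsian connection with balanced partitions. Then $a_r\ne0$.
\end{prop}
\begin{proof}
Suppose that $a_r=0$. Fix a residue disc, and use the notation of the previous proof, with $w=1$ if the disc does not meet $S$. By Lemma \ref{count}(2), a non-zero $a_i$ has exactly the order given by Proposition \ref{poles}. So a non-zero $c_i(\psi)$ has $y$-adic valuation $i/w$, and the non-zero eigenvalues of $\psi$ have valuation $1/w$.

The endomorphism $\Phi=\psi^w/y$ preserves the chain, and its eigenvalues are zero or units. Its Fitting projector is a polynomial in $\Phi$ over $\rL[y]_{(y)}$. So the reduction of $\cW$ decomposes compatibly with $\nabla$ and the flag, and we get $W=W'\oplus W''$. Here $\Phi$ is invertible on $W'$, $\psi$ is nilpotent on $W''$, and both summands are non-zero. Write $\psi'$, $\psi''$ for the restrictions of $\psi$.

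Let $\cP$ be the module of homomorphisms $W''\to W'$ which preserve the chain, and $\cJ$ the module of those which move it at least one step. We claim that $\ad\nabla:\cP\to\cJ$ is bijective. Over the fraction field, $\ad\,\psi$ has the inverse
\[Y\mapsto X_0=\sum_{n\ge0}\psi'^{\,-n-1}Y\psi''^{\,n}.\]
Since $\ad\,\psi$ is $\ad\nabla$ or $(\ad\nabla)^p-\ad\nabla$, this proves injectivity. For surjectivity, we may assume that $Y\in\cJ$ is homogeneous for the grading by $\Lambda$. On the part of $\cJ$ of non-zero degree, $\ad\nabla$ is invertible. If $Y$ has degree $0$, then $Y$ and $\psi''$ move the chain of each $W^\eta$ at least one step forward, and $\psi'^{-1}=y^{-1}\Phi^{-1}\psi'^{\,w-1}$ moves it at most one step back. So $X_0\in\cP$. A preimage of $Y$ is $X_0$ if $\lambda>1$, and $((\ad\nabla)^{p-1}-1)X_0$ if $\lambda=1$. The same argument applies to homomorphisms $W'\to W''$.

Now choose an orthonormal basis of $\cW$ which is adapted to the flag and whose reduction is adapted to the decomposition. Let $(A_{\mu\nu})_{\mu,\nu=1,2}$ be the block matrix of $\vartheta/c$, so that $|A_{12}|,|A_{21}|<1$. Let $\cP_1$ (resp. $\cJ_1$) be the $\cO_j$-module of matrices in position $(1,2)$ which are triangular (resp. strictly triangular) for the flag at $z=0$. The blocks $A_{12}$ and $A_{21}$ are strictly triangular at $z=0$. The graph of $X\in\cP_1$ is $\vartheta$-stable if and only if
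\[c^{-1}z\frac{dX}{dz}+A_{11}X-XA_{22}=XA_{21}X-A_{12}.\]
The left side is an operator $\cP_1\to\cJ_1$ of norm at most $1$. Up to an operator of norm less than $1$, it is linear over $\cO_j$ if $\lambda>1$, and over $\cO_{j+1}$ if $\lambda=1$. Its reduction is bijective by the claim. Hence it is an isometric bijection, and the equation has a solution with $|X|<1$ by successive approximation. Arguing in the same way in position $(2,1)$, we get a $\vartheta$-stable decomposition $\cW=\cW'\oplus\cW''$ which lifts that of the reduction.

On $\cW'\otimes F_j$, the operator $c^{-1}d/dz$ is an isometry, so every non-zero submodule has radius $R(M_j)$. On $\cW''\otimes F_j$, its reduction is nilpotent, so the radius is larger. By Theorem \ref{CD}(2) and (3), the induced projector of $M\otimes F$ is the projector $\pi$ onto the summand of radius $R(M)$. In particular, it does not depend on the disc.

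Thus the entries of $\pi$ are meromorphic on every residue disc. Since $\pi$ is horizontal, they have no poles outside $S$. So they are rational functions. As $\pi\ne0,1$, this contradicts the irreducibility of $M$.
\end{proof}

\begin{cor}\label{test}
Let $(m_\xi)$ be a collection of partitions of $r$. Consider one of the following classes of Fuchsian connections over extensions of $K$:
\begin{enumerate}
\item those with flags of types $(m_\xi)$, where $D_i\ge-1$ for all $i\ge2$;
\item the irreducible ones with partitions $(m_\xi)$, where $(m_\xi)$ is reduced.
\end{enumerate}
Then there are indices $i_1,\ldots,i_d$ with the following property. If $\bar x_1,\ldots,\bar x_d\in U_k(k)$ are distinct and $M$ is a non-solvable member of the class, then $a_{i_n}(\bar x_n)\ne0$ for some $n$.
\end{cor}
\begin{proof}
In case (1), take each index $i\ge2$ exactly $D_i+1$ times. This gives $d$ indices by Lemma \ref{count}. We have $a_1=0$, and a non-zero $a_i$ has at most $D_i$ zeros in $U_k$. In case (2), only the balanced collections remain by Lemma \ref{count}(3). For them we take $i_1=r$ and use Proposition \ref{balanced}.
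\end{proof}

\subsection{Three circles theorem}

Fix $P\in K[x]$ with $|P|=1$. Let $\mathbb{A}_P$ be the affine space of operators
\[\partial^r+\sum_{i=1}^r\frac{P_i}{P^i}\,\partial^{r-i},\qquad\deg P_i\le i(\deg P-1).\]
We use the basis $1,\partial,\ldots,\partial^{r-1}$ of the associated modules. For a closed subvariety $B\subseteq\mathbb{A}_P$ and $t\ge0$, put $B_t=\{b\in B^{\an}\mid g(b)\le t\}$. If $\omega e^t\ge1$, then by Theorem \ref{CD}(1)
\begin{equation*}
B_t=\{b\in B^{\an}\mid|P_i|\le(\omega e^t)^i\text{ for all }i\}.
\end{equation*}
Since $g$ is continuous, every $B_t$ is compact.

\begin{prop}\label{circles}
Let $B\subseteq\mathbb{A}_P$ be an irreducible closed subvariety of dimension at least $d$. Let $x_1,\ldots,x_d\in K^\circ$ satisfy $|P(x_n)|=1$, and let $i_1,\ldots,i_d$ be indices. Suppose that there is a dense open subvariety $B'\subseteq B$ such that, for each $b\in(B')^{\an}$ with $g(b)>0$, some $a_{i_n}(\bar x_n)$ is non-zero. Then for every non-zero $f\in\cO(B)$, the function $t\mapsto\log|f|_{B_t}$ is finite, continuous and convex on $[0,\infty)$. In particular, the solvable locus $B_0$ is Zariski dense in $B$.
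\end{prop}
\begin{proof}
Take $0<\varepsilon<t_0<t_1<t_2<t_3$ such that $\omega e^{t_1}\ge1$ and $B_{t_1}\ne\emptyset$. For large $q$, consider the morphism
\[H=(H_1,\ldots,H_d):B\to\mathbb{A}^d,\qquad H_n=c_{i_n}(G_q)(x_n).\]
Put $\|H\|=\max_n|H_n|^{1/i_n}$. The entries of $G_q$ have no pole in the residue disc of $x_n$, so evaluation at $x_n$ commutes with reduction. Apply Proposition \ref{family}(2) to $\{\varepsilon/2\le g\le t_3\}$. For large $q$, the hypothesis gives
\begin{equation}\label{norm}
\|H(b)\|=\omega e^{qg(b)}\qquad\text{if }\varepsilon/2<g(b)<t_3,
\end{equation}
first for $b\in(B')^{\an}$, and then for all $b$ by density and continuity. By Proposition \ref{family}(1), we may also assume that $\|H\|<\omega e^{qt_0}$ on $B_\varepsilon$.

Let $\Delta_t\subseteq\mathbb{A}^{d,\an}$ be the closed polydisc with radii $(\omega e^{qt})^{i_n}$. We have shown that
\[B_t=B_{t_2}\cap H^{-1}(\Delta_t)\qquad(t_0\le t\le t_1).\]
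On $B_{t_1}$, the coordinates of $\mathbb{A}_P$ are strictly smaller than the radii which define $B_{t_2}$. So $B_{t_1}\to\Delta_{t_1}$ is a morphism of affinoids without boundary, hence it is finite (Corollary 2.5.13 of \cite{Ber}).

Each irreducible component $Y$ of $B_{t_1}$ has dimension at least $d$, so it maps onto $\Delta_{t_1}$. Since $\Delta_{t_1}$ is normal, the minimal polynomial $T^s+\sum_l\varphi_lT^{s-l}$ of $f|_Y$ has its coefficients in $\cO(\Delta_{t_1})$. They are not all zero, because $f|_Y\ne0$. We have
\[|f|_{Y\cap B_t}=\max_l|\varphi_l|_{\Delta_t}^{1/l}.\]
For $\varphi_l\ne0$, the function $\log|\varphi_l|_{\Delta_t}$ is a finite supremum of affine functions of $t$. So $\log|f|_{B_t}$ is finite and convex on $[t_0,t_1]$, and therefore on $(0,\infty)$.

A finite convex function on $(0,\infty)$ is bounded below near $0$. So $\rho=\inf_{t>0}|f|_{B_t}$ is positive. The compact sets $\{b\in B_t\mid|f(b)|\ge\rho\}$ for $t>0$ are non-empty and nested, so they have a common point. Hence $|f|_{B_0}=\rho$.
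\end{proof}

\section{Solvable connections and isocrystals}
\subsection{Accessory parameters}

Let $N\ge3$ and $P=\prod_{\xi\in S\setminus\{\infty\}}(x-\xi)$. Let $\cL_0\in\mathbb{A}_P$ be an operator with exponents in $\Z_p$. The operators in $\mathbb{A}_P$ with the same exponents are
\[\cL_b=\cL_0+\sum_{i=2}^r\frac{b_i(x)}{P^{i-1}}\,\partial^{r-i},\qquad\deg b_i\le(N-2)(i-1)-2.\]
The coefficients of the $b_i$ are the \textit{accessory parameters}. Their number is $d=(r-1)((N-2)r-2)/2$. We give weight $i$ to the coefficients of $b_i$, and $\deg f$ denotes the weighted degree. Let $\Sigma\subseteq\mathbb{A}^{d,\an}$ be the set of $b$ such that $\cL_b$ is solvable.

\begin{thm}\label{dwork}
$\Sigma$ is compact and Zariski dense. If $f$ is a non-zero polynomial in the accessory parameters and $f^{\mathrm{top}}$ is its part of highest weight, then $|f|_\Sigma\ge\omega^{\deg f}|f^{\mathrm{top}}|$ for the Gauss norm on the right. If $d>0$, then for every $b$
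\[R(\cL_b)=\inf_{\deg f>0}\Bigl(\frac{|f|_\Sigma}{|f(b)|}\Bigr)^{1/\deg f}.\]
\end{thm}
\begin{proof}
Every $\cL_b$ has flags of type $(1,\ldots,1)$. For these partitions, $D_i=(N-2)(i-1)-2\ge-1$ when $i\ge2$. So Corollary \ref{test} shows that Proposition \ref{circles} applies to $B=\mathbb{A}^d$.

For large $t$, the set $B_t$ is a polydisc and $\log|f|_{B_t}=\log|f^{\mathrm{top}}|+(t+\log\omega)\deg f$. By convexity, $|f|_{B_t}\le|f|_\Sigma\,e^{t\deg f}$ for all $t\ge0$. Taking $t$ large gives the lower bound for $|f|_\Sigma$. Taking $t=g(b)$ shows that $R(\cL_b)$ is at most the infimum.

For the opposite inequality, suppose first that $g(b)>0$. The entry of $G_q$ in row $l$ and column $l'$ has degree at most $q+l'-l$, so $\deg H_n\le i_nq$. By Proposition \ref{family}(1), $\log\|H\|\le o(q)$ uniformly on $\Sigma$. By (\ref{norm}), $\|H(b)\|=\omega e^{qg(b)}$ for large $q$. So it is enough to take $f$ among the $H_n$ and let $q\to\infty$. If $g(b)=0$, take $f$ to be a coordinate plus a large constant.
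\end{proof}

\begin{rem}
In particular, $\Sigma$ is not an algebraic set when $d>0$. For the Heun equation ($r=2$, $N=4$), there is one parameter $b$, of weight $2$. Then $-2\log R(\cL_b)$ is the Green function of $\Sigma$, and $\Sigma$ has capacity $|p|^{2/(p-1)}$ for every choice of exponents in $\Z_p$.
\end{rem}

\subsection{Middle convolution}

The continuity of $g$ allows us to avoid any non-Liouville hypothesis in the next statement.

\begin{prop}\label{convolution}
If $M\in\mathcal{T}$ is solvable and $\mu\in\Z_p\setminus\Z$, then $\MC_\mu(M)$ is solvable.
\end{prop}
\begin{proof}
Take $0\ne v\in\mathcal{M}$ and a non-zero operator in $\mathcal{D}$ of least order which kills $v$. Multiplying it on the left by a power of $\partial$, we obtain a solvable operator $\cL=\sum_{i\ge0}\partial^if_i(\theta)$ with polynomials $f_i$. For $\alpha\in\Z_p$, put
\[\cL^{(\alpha)}=\tau_\alpha(\cL)=\sum_{i\ge0}\partial^if_i(\theta+\alpha).\]
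The order and the leading coefficient do not depend on $\alpha$. So $g(\cL^{(\alpha)})$ is continuous in $\alpha$ by Proposition \ref{family}(3). On the other hand, $\partial\cL^{(\alpha)}=\cL^{(\alpha+1)}\partial$, so $g(\cL^{(\alpha)})=g(\cL^{(\alpha+1)})$. Since $\Z$ is dense in $\Z_p$, every $\cL^{(\alpha)}$ is solvable.

The module $\mathcal{M}$ is a quotient of $\mathcal{D}/\mathcal{D}\cL$. Hence the twist of $\mathcal{M}[\partial^{-1}]$ is a quotient of $(\mathcal{D}/\mathcal{D}\cL^{(\alpha)})[\partial^{-1}]$, where $\alpha=\pm\mu$. The kernel and the cokernel of a localization at $\partial$ are direct sums of copies of $L[x]$. So $\MC_\mu(M)$ is a subquotient of a solvable module.
\end{proof}

\subsection{Existence of solvable connections}

To apply Proposition \ref{circles}, we pass from connections to operators and fix the apparent singularities. The number of these is found from the Wronskian, as in \cite{Oht}.

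\begin{lem}\label{slice}
Suppose that there is an irreducible Fuchsian connection over $K$ of formal type $(C_\xi)$. Then for some $P$ there are an irreducible closed subvariety $B\subseteq\mathbb{A}_P$ of dimension at least $d$ and a dense open subvariety $B'\subseteq B$ with the following properties, over every extension of $K$. Each point of $B'$ defines the generic fiber of an irreducible Fuchsian connection of type $(C_\xi)$, and each isomorphism class occurs at finitely many points of $B'$.
\end{lem}
\begin{proof}
Take the family $V_\beta$ of Proposition \ref{moduli}, and an integer $n$ with $H^1(V_\beta(n\infty))=0$ and $H^0(V_\beta(n\infty))\ne0$ for all $\beta$. The pairs $(\beta,[v])$ with $0\ne v\in H^0(V_\beta(n\infty))$ form a projective bundle $X$, and
\[\dim X=2d+\deg V_\beta+rn+r-1.\]
The Wronskian $v\wedge\partial v\wedge\cdots\wedge\partial^{r-1}v$ defines a section of $\det V_\beta(rn\infty)\otimes\Omega^1(\log S)^{\otimes r(r-1)/2}$. It is non-zero by irreducibility.

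This section vanishes at $\xi\in S$ to order at least $\sum_l\binom{m_{\xi,l}}{2}$. To see this, use a formal basis in which the connection is $t\,d/dt+C_\xi$. The matrix $C_\xi$ is a specialization of diagonalizable matrices with multiplicities $m_{\xi,l}$, so we may assume that it is diagonal. The section is then, up to a power of $t$ accounting for the exponents, the ordinary Wronskian of $r$ series, of which $m_{\xi,l}$ have the form $t^{\alpha_l}f(t)$. After a constant change of basis, the power series $f$ in this group have orders at least $0,1,\ldots,m_{\xi,l}-1$. The assertion follows.

The remaining zeros define a morphism $X\to\PP^a$ to the space of effective divisors of degree
\[a=\deg V_\beta+rn+(N-2)\binom{r}{2}-\sum_{\xi,l}\binom{m_{\xi,l}}{2}=\dim X-d.\]
Let $Y$ be an irreducible component of a non-empty fiber, so that $\dim Y\ge d$. For fixed $\beta$, the morphism is given on a projective space by forms of degree $r$ without common zeros, so it is finite. Hence each isomorphism class of connections occurs at finitely many points of $Y$.

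Let $P$ be a polynomial of norm $1$ which vanishes at the finite points of $S$ and of the fixed divisor. By the criterion of Fuchs, the monic operator of order $r$ which kills $v$ lies in $\mathbb{A}_P$. This gives a morphism $Y\to\mathbb{A}_P$ with finite fibers. Let $B$ be the closure of its image, and $B'$ a dense open subvariety contained in the image.
\end{proof}

\begin{thm}\label{existence}
Suppose that there is an irreducible Fuchsian connection over $K$ of formal type $(C_\xi)$. Then, over some extension $L$, there is a solvable irreducible Fuchsian connection of the same formal type. If $d>0$, one can choose $L$ so that there are infinitely many non-isomorphic ones.
\end{thm}
\begin{proof}
We use induction on $r$. A Fuchsian connection of rank one has a solution $\prod_\xi(x-\xi)^{\alpha_\xi}$ with $\alpha_\xi\in\Z_p$. So it is solvable, and $d=0$. If $r\ge2$ and the partitions are not reduced, apply the induction hypothesis to the connection $\MC_\mu(M\otimes\chi)$ of Theorem \ref{katz}. The operation $M'\mapsto\MC_{-\mu}(M')\otimes\chi^{-1}$ restores the formal type and is injective on isomorphism classes. It preserves solvability by Proposition \ref{convolution}.

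Suppose that the partitions are reduced, and take $B'\subseteq B$ as in Lemma \ref{slice}. Choose $x_1,\ldots,x_d\in K^\circ$ with distinct reductions and $|P(x_n)|=1$. By Corollary \ref{test}(2), Proposition \ref{circles} applies. So $B'$ has a solvable point over some extension.

Let $d>0$, and suppose that finitely many solvable connections have been found over $L$. They occur at finitely many points of $B'_L$. Proposition \ref{circles} over $L$ gives a solvable point of $B'_L$ outside this finite set. We repeat this and complete the union of the resulting fields.
\end{proof}

\subsection{The Deligne--Simpson problem}

An overconvergent isocrystal on $U_k$ with coefficients in $L$ is given by a $\nabla$-module on a strict neighborhood of the tube of $U_k$ in $\PP^{1,\an}_L$ which is solvable at the Gauss point. Its local monodromy at $\xi$ is its restriction to the Robba ring in the variable $t_\xi$.

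Fix Jordan matrices $C_\xi$ of size $r$ over $\Z_p$. From now on, we assume that no difference of two eigenvalues of the same $C_\xi$ is a non-zero integer or a $p$-adic Liouville number. An isocrystal is \textit{of type $(C_\xi)$} if its local monodromy at each $\xi$ is isomorphic to $t_\xi\,d/dt_\xi+C_\xi$. By the $p$-adic Fuchs theorem of Christol and Mebkhout \cite{CM}, every local monodromy which satisfies the Robba condition and has non-Liouville exponent differences is of this form.

\begin{lem}\label{dagger}
Restriction $M\mapsto M^\dagger$ gives a bijection from the isomorphism classes of solvable Fuchsian connections of formal type $(C_\xi)$ over $L$ to those of overconvergent isocrystals of type $(C_\xi)$ over $L$. Moreover, $M$ is irreducible if and only if $M^\dagger$ is.
\end{lem}
\begin{proof}
Christol's transfer theorem (Theorem 13.7.1 of \cite{Ked}) states that a solvable logarithmic connection over $\cO$, whose residue satisfies our assumption, is isomorphic on the open unit disc to the constant connection with the same residue. So $M^\dagger$ is of type $(C_\xi)$. Conversely, an isocrystal of this type can be glued with the constant logarithmic connections on the discs, and the result is algebraic by GAGA.

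Since no eigenvalues of $C_\xi$ differ by a non-zero integer, a horizontal endomorphism of $t_\xi\,d/dt_\xi+C_\xi$ over the Robba ring is a constant matrix. So isomorphisms of isocrystals extend over the discs and are algebraic.

A non-zero submodule over the Robba ring meets the filtration by generalized eigenvectors, so it contains a section $v\ne0$ with $(t_\xi\,d/dt_\xi+C_\xi)v=\alpha v$ for an eigenvalue $\alpha$ of $C_\xi$. Such a section is constant. By induction on the rank, every submodule is generated by a $C_\xi$-stable subspace. So subisocrystals also extend over the discs and are algebraic.
\end{proof}

We can now prove our main theorem. Fix an embedding of fields $\iota:\mathbb{Q}_p\to\C$, and let $z_\xi$ be the dimension of the centralizer of $C_\xi$.

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item For some extension $L$ of $K$, there is an irreducible overconvergent isocrystal on $U_k$ of type $(C_\xi)$ with coefficients in $L$.
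\item There are matrices $A_\xi\in\mathrm{GL}_r(\C)$ conjugate to $\exp(-2\pi\sqrt{-1}\,\iota(C_\xi))$ whose product is $1$ and which act irreducibly on $\C^r$.
\end{enumerate}
Assume that they hold. If $(2-N)r^2+\sum_\xi z_\xi=2$, then over each extension there is at most one irreducible isocrystal of type $(C_\xi)$ up to isomorphism. Otherwise there are infinitely many over a suitable extension.
\end{thm}
\begin{proof}
A Fuchsian connection is defined over a countable algebraically closed field. So, by the Riemann--Hilbert correspondence, (2) is equivalent to the existence of an irreducible Fuchsian connection of formal type $(C_\xi)$ over some extension of $K$. By Theorem \ref{existence} and Lemma \ref{dagger}, this is equivalent to (1).

We have $(2-N)r^2+\sum_\xi z_\xi=2-2d$, and $d\ge0$ by Proposition \ref{moduli}. If $d=0$, the connection is unique by Theorem 1.1.2 of \cite{Kat}, so the isocrystal is unique, as in \cite{Cre}. If $d>0$, the assertion follows from the last part of Theorem \ref{existence} and Lemma \ref{dagger}.
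\end{proof}

\begin{rem}\label{limits}
The solvable points are obtained by compactness in a Berkovich space, and we do not know whether they can always be taken over $K$ itself. For the Heun equation, for example, each $B_t$ with $t>0$ is a finite union of closed discs by the proof of Proposition \ref{circles}. We have not shown that the radii tend to $0$ along some nested sequence of these discs.

Regularity of the local monodromies is used in Lemma \ref{dagger} to make isocrystals algebraic, and in Proposition \ref{poles} to bound the poles. Our argument gives no result for irregular local monodromies.
\end{rem}

\begin{thebibliography}{CBH}
\bibitem[Abe]{Abe} T. Abe, \textit{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).
\bibitem[AY]{AY} T. Abe and H. Yu, \textit{A Lefschetz fixed-point formula for moduli of isocrystals}, arXiv:2612.37293.
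\bibitem[Agr]{Agr} S. Agrawal, \textit{Deformations of overconvergent isocrystals on the projective line}, arXiv:1710.03404.
\bibitem[Ari]{Ari} D. Arinkin, \textit{Rigid irregular connections on $\PP^1$}, Compos. Math. 146 (2010).
\bibitem[BK]{BK} D. Baraglia and M. Kamgarpour, \textit{On the image of the parabolic Hitchin map}, Q. J. Math. 69 (2018).
\bibitem[Ber]{Ber} V. G. Berkovich, \textit{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.
\bibitem[Beu]{Beu} F. Beukers, \textit{On Dwork's accessory parameter problem}, Math. Z. 241 (2002).
\bibitem[BE]{BE} S. Bloch and H. Esnault, \textit{Local Fourier transforms and rigidity for $\mathcal{D}$-modules}, Asian J. Math. 8 (2004).
\bibitem[CM]{CM} G. Christol and Z. Mebkhout, \textit{Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II}, Ann. of Math. 146 (1997).
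\bibitem[CBH]{CBH} W. Crawley-Boevey and A. Hubery, \textit{The Deligne--Simpson problem}, preprint, 2025.
\bibitem[Cre]{Cre} R. Crew, \textit{Rigidity and Frobenius structure}, Doc. Math. 22 (2017), 287--296.
\bibitem[Dw1]{Dw1} B. Dwork, \textit{Arithmetic theory of differential equations}, Symposia Mathematica XXIV, Academic Press, 1981.
\bibitem[Dw2]{Dw2} B. Dwork, \textit{Differential operators with nilpotent $p$-curvature}, Amer. J. Math. 112 (1990).
\bibitem[Kat]{Kat} N. M. Katz, \textit{Rigid local systems}, Ann. of Math. Stud. 139, Princeton Univ. Press, 1996.
\bibitem[Ked]{Ked} K. S. Kedlaya, \textit{$p$-adic differential equations}, Cambridge Stud. Adv. Math. 125, Cambridge Univ. Press, 2010.
\bibitem[Oht]{Oht} M. Ohtsuki, \textit{On the number of apparent singularities of a linear differential equation}, Tokyo J. Math. 5 (1982).
\bibitem[Osh]{Osh} T. Oshima, \textit{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs 28, 2012.
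\bibitem[Shu]{Shu} C. Shu, \textit{The tame Deligne--Simpson problem}, preprint, 2025.
\bibitem[Xia]{Xia} L. Xiao, \textit{On the refined ramification filtrations in the equal characteristic case}, Algebra Number Theory 6 (2012).
\end{thebibliography}

\end{document}
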